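\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}

\begin{document}

\title{Highest number of flips in unburnt pancake sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stack of $n$ pancakes of distinct sizes is to be sorted by repeatedly turning over its upper part.
Let $f(n)$ be the number of flips needed for the worst stack. We improve both of the known bounds
$15n/14-O(1)\le f(n)\le 18n/11+O(1)$ by showing that
\[
\frac{13}{12}n-O(1)\le f(n)\le \frac{10}{7}n+o(n).
\]
Some stacks of burnt pancakes need $3n/2$ flips, so the worst cases of the burnt and the unburnt
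version differ by a linear number of flips. The proofs use no computer search.
\end{abstract}

\emph{Keywords\/}: Pancake problem, Permutations, Prefix reversals, Pancake graph, Probabilistic method

\section{Introduction}
The pancake problem goes back to~\cite{Dweighter}. A stack of $n$ pancakes of distinct sizes has to be
ordered so that the sizes grow from the top down. In one \emph{flip} we put a spatula under some
pancake and turn over everything above it. In other words, we sort a permutation $\pi\in S_n$ by
prefix reversals. Let $f(\pi)$ be the least number of flips that sort $\pi$. The problem is to determine
\[
f(n):=\max_{\pi\in S_n}f(\pi).
\]

Cibulka~\cite{Cibulka} computed the values of $f(n)$ up to $n=19$. The general bounds are listed in
Table~\ref{table:bounds}. The best previous lower bound is the one of Heydari and
Sudborough~\cite{HeydariSudb} from 1997. Amano~\cite{Amano} showed that their stack can be sorted in
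$15n/14+O(1)$ flips, so any improvement needs a different stack. The best previous upper bound was
obtained in 2009 by Chitturi et al.~\cite{Chitturi}, with a computer-assisted analysis of thousands of cases.

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
lower bound & & upper bound & \\ \hline
$17/16\approx1.063$ & \cite{GatesPapad} & $5/3\approx1.667$ & \cite{GatesPapad,GyoriTuran}\\
$15/14\approx1.071$ & \cite{HeydariSudb} & $18/11\approx1.636$ & \cite{Chitturi}\\
$13/12\approx1.083$ & Theorem~\ref{thm:lb} & $10/7\approx1.429$ & Theorem~\ref{thm:ub}
\end{tabular}
\caption{asymptotic bounds on $f(n)/n$}
\label{table:bounds}
\end{table}

In the burnt version each pancake has a burnt side, which must face down at the end. We write $I_n$
for the sorted burnt stack and $g(C)$, $g(n)$ for the analogues of $f(\pi)$, $f(n)$. It is known that
$g(n)\ge 3n/2$ for $n\ge2$~\cite{CohenBlum,Cibulka}. An upper bound on $f(n)$ below $3n/2$ must therefore
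use the freedom to choose the orientations of the pancakes. Hunter~\cite{Hunter} proved the bound
$3n/2+O(1)$ for the easier problem in which suffix reversals are allowed too, and pointed to $3/2$ as a
natural barrier for both problems.

In Section~\ref{sec:lb} we prove that $f(n)\ge 26\lfloor n/24\rfloor$. Sections~\ref{sec:piles}
and~\ref{sec:ub} show that $f(n)\le(10/7+o(1))n$, which also improves Hunter's bound. For comparison,
the randomized algorithm of~\cite{Cibulka} makes about $17n/12\approx1.417n$ flips on an average stack.

The upper bound has two parts. In Section~\ref{sec:piles} we show that, up to $o(n)$ flips, we may cut
the stack into piles at the price of one flip per cut, and then rearrange the piles for free between
short sequences of flips that create adjacencies. In Section~\ref{sec:ub} we show that about $3n/7$
cuts are enough. The plan of first cutting the stack and then gluing it together appears, for one
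particular burnt stack, in the fortuitous sequences of~\cite{HeydariSudb} and~\cite{Pierre}. Our runs
correspond to alternating paths of the breakpoint graph, which was applied to burnt pancakes
in~\cite{LabarreCibulka}.

\section{Terminology and notation}
A pancake $v$ has two \emph{sides} $v^-$ and $v^+$, the second of which is the burnt one. The sides of an
unburnt pancake may be named in either way, and $f(\pi)\le g(C)$ for each burnt stack $C$ obtained
from $\pi$ in this manner. Stacks are written from top to bottom.

A \emph{contact} is a pair of sides that touch. Thus the contacts of $I_n$ are $\{v^+,(v+1)^-\}$.
A flip \emph{hits} the side $b$ just below the spatula and \emph{lifts} the side $a$ just above it. It
destroys the contact $\{a,b\}$, creates a contact between $b$ and the former top side, and makes $a$
the top side. Only a side that faces up can be hit.

Let $d(A,B)$ be the least number of flips transforming a burnt stack $A$ into $B$. Removing a pancake
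from both stacks does not increase $d$; similarly, $f(n)$ is nondecreasing. Three flips bring any
substack to the bottom with either orientation, which gives the following.

\begin{observation}\label{obs:cut}
If $B$ arises by cutting $A$ into $k$ substacks, reordering them and turning some of them over,
then $d(A,B)\le 3k$.
\end{observation}

All constants hidden in $O(\cdot)$ are absolute.

\section{Lower bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
For each $n$
\[
f(n)\ge 26\left\lfloor\frac n{24}\right\rfloor .
\]
\end{theorem}

In this section the plate is regarded as a pancake $n+1$ that never moves. Let
$1=c_0<c_1<\dots<c_k=n+1$ with $c_i-c_{i-1}\ge2$. We call these pancakes \emph{separators}. The pancakes
of sizes strictly between $c_{i-1}$ and $c_i$ form a \emph{layer}. A stack is \emph{layered} if each $c_i$
is at position $c_i$ and each layer lies between its two separators. A layer has \emph{type S} or
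\emph{type H} if, together with its separators and after a shift of sizes, it reads
\[
(1,3,5,2,4,6)\qquad\text{or}\qquad(1,7,5,3,6,4,2,8),
\]
respectively. Other layers are \emph{blank}. Type H comes from~\cite{GatesPapad}, and the stack
of~\cite{HeydariSudb} consists of layers of this type only. A layered stack is \emph{admissible} if
every layer has at most one neighbouring layer of type S, and neither the first nor the last layer
has type S.

Fix a sequence of $N$ flips sorting an admissible stack. A contact created by a flip is
\emph{temporary} if it is destroyed later, and \emph{final} otherwise.

\begin{lemma}\label{lem:temp}
The number of temporary contacts is at least half the number of non-blank layers.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Repeat the layers H, S, S, H $k$ times. This gives an admissible stack of $24k$ pancakes in which no
two consecutive sizes touch, the plate included. Each flip creates one contact. We must create $24k$
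final contacts and, by Lemma~\ref{lem:temp}, at least $2k$ temporary ones.
\end{proof}

We turn to the proof of the lemma. Let $a_0$ be the initial top side, let the $i$-th flip hit $b_i$ and
lift $a_i$, and put
\[
W:=(a_0,b_1,a_1,\dots,b_N,a_N,*),
\]
where $\{a_N,*\}$ is formally treated as one more final contact.

Let $L$ be a layer. The sides of its two separators that initially touch $L$ are \emph{inner} for $L$,
and their other sides are \emph{outer}. Let $\Sigma(L)$ consist of the two inner sides and all sides
of the pancakes of $L$. These sets are pairwise disjoint, and no initial contact leaves any of them.
A final contact leaves $\Sigma(L)$ only at a separator $v$ that ends upside down. For each such $v$
there are two of these contacts, the \emph{crossings at $v$}. One contains the inner side of $v$, and
the other joins the outer side of $v$ to a pancake of $L$. Each end of a temporary contact that lies
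in $\Sigma(L)$ counts as one \emph{port} of $L$.

A \emph{visit} of $L$ is a maximal interval of $W$ contained in $\Sigma(L)$. It is entered, and also
left, by a crossing or by creating or destroying a temporary contact. We say that $L$ is
\emph{enclosed} at some moment if it forms a substack whose ends touch the two inner sides. This
holds until its first visit.

\begin{lemma}\label{lem:trap}
Let $u,v$ be the separators of $L$. Suppose that a visit is entered by a crossing at $v$ while $L$ is
enclosed. Then the inner side of $u$ is not lifted during the visit.

If the visit is also left by a crossing, then it starts with the outer side of $v$ on top and ends
with the inner side of $v$ on top, and in between only $v$ and $L$ are moved.
\end{lemma}
\begin{proof}
The entering flip either hits the inner side of $v$, or is made with the outer side of $v$ on top.
After it, the pancakes above $u$ are exactly those of $L$ in the first case, and those of $L$ and $v$
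in the second. The inner side of $u$ faces up. In the first case the inner side of $v$ faces up too,
and it is never hit again because its contact is final. So during the rest of the visit neither $u$
nor anything below it moves.

To leave by a crossing, a separator must have its inner side on top or be hit on its outer side.
The only possibility is the inner side of $v$ on top in the second case.
\end{proof}

If the first visit of $L$ is entered and left by crossings at $v$, we call $L$ a \emph{child through $v$}.
The other layer at $v$ is its \emph{parent}. Every non-blank layer is visited, so a non-blank layer
without ports is a child by Lemma~\ref{lem:trap}.

\begin{observation}\label{obs:H}
A layer of type H with at most one port is not a child. In particular, every layer of type H has a port.
\end{observation}
\begin{proof}
Suppose that it is a child. No temporary contact has both ends in $\Sigma(L)$, so all contacts created
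in the first visit are final and join consecutive sizes. By the symmetry $i\mapsto9-i$ we may assume
that the visit starts with $(1,7,5,3,6,4,2,8)$ on top. The first flip gives $(4,6,3,5,7,1,2,8)$.
Hitting $2$ would now destroy a final contact. Hence all further flips of the visit are above $7$,
and $1$ does not return to the top.
\end{proof}

\begin{lemma}\label{lem:parent}
Let $L$ be a child through $u$, let $L'$ be its parent and let $v$ be the other separator of $L'$.
Then $L'$ has a port. If it has exactly one, then either $L'$ is a child through $v$, or there is a
\emph{detour}: the first maximal interval of $W$ in $\Sigma(L)\cup\Sigma(L')$ is entered by creating a
temporary contact and left by destroying the same contact.
\end{lemma}
\begin{proof}
Let $u'$ and $u''$ be the sides of $u$ inner for $L'$ and for $L$, respectively. The first visit of $L$
lies between two visits of $L'$, the earlier of which ends by lifting $u'$. Let $V$ be the union of
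these three visits. Call $V$ and the remaining visits of $L'$ \emph{stays}.

Assume that $L'$ has at most one port, at a side $z$. Both crossings at $u$ lie inside $V$. So stays can
be delimited only by the two crossings at $v$ and by the creation and the destruction of the temporary
contact at $z$. In particular there are at most two stays. By Lemma~\ref{lem:trap},
\begin{equation}\label{eq:star}
\text{$V$ is not entered by a crossing while $L'$ is enclosed.}
\end{equation}

Suppose that $V$ is the first stay. By~\eqref{eq:star} it is entered by creating the temporary
contact. The lowest pancake of the substack formed by $u$, $L'$ and $v$ does not move during $V$,
since the flips hit $\Sigma(L')$ or move only $u$ and $L$. As $u'$ is lifted, this pancake is $v$, and its
outer side faces down. Thus $V$ cannot be left by a crossing, and we have a detour.

Suppose that $V$ is the second stay. Then all four delimiters occur, so the port exists. There are
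three possibilities for the delimiters of the first stay.
\begin{itemize}
\item They are the two crossings. Then $L'$ is a child through $v$.
\item They are the creation and the destruction. After this stay the sides in $\Sigma(L')$ again touch
only one another, so $L'$ is enclosed. This contradicts~\eqref{eq:star}.
\item They are the creation and one crossing. Let $Z$ consist of $u$ and $L'$, and also of $v$ if this
crossing contains the outer side of $v$. Between the two stays, $u''$ and $z$ are the only sides of $Z$
that do not touch a pancake of $Z$. So $Z$ is a substack with these two ends.

If $V$ is entered by the destruction, then $z$ gets on top and $u$ is the lowest pancake of $Z$.
Otherwise $V$ is entered by a crossing and left by hitting $z$. Then the lowest pancake of $Z$ does not
move during $V$, so $z$ is not its lower side, and again $u$ is the lowest. In both cases the flips
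hitting $\Sigma(L')$ are made above $u$ and cannot lift $u'$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:temp}]
We use induction on $N$. Suppose first that a child $L$ of type S and its non-blank parent $L'$ have a
detour. The same side is on top before and after the detour, and only contacts inside
$\Sigma(L)\cup\Sigma(L')$ are changed. So the detour only rearranges the substack formed by $L$, $L'$ and
their common separator, and no earlier flip changed any of these contacts. We make this rearrangement
in the initial stack, omit the detour, and merge the substack into one blank layer. The new stack is
admissible, because the other neighbour of $L'$ does not have type S. We have lost two non-blank
layers and at least one temporary contact, so the induction hypothesis applies.

Suppose now that there is no such detour. A layer has a \emph{spare} port if it is blank and has a
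port, or if it has at least two ports. Let $L$ be a layer of type S without ports and let $L'$ be its
parent. If $L'$ has a spare port, we assign $L'$ to $L$. Otherwise, by Lemma~\ref{lem:parent} and
Observation~\ref{obs:H}, $L'$ is a child of type S with one port and its parent $L''$ differs from $L$.
By admissibility $L''$ does not have type S. The same two statements show that $L''$ has a spare port,
and we assign it to $L$.

No layer is assigned twice, since each layer has at most one neighbour of type S. Hence there are at
least as many ports as non-blank layers. Each temporary contact gives at most two ports.
\end{proof}

\section{Sorting a stack cut into piles}\label{sec:piles}
From now on pancakes are burnt and the plate is not counted as a pancake. A \emph{configuration} $G$
is a set of pairwise disjoint contacts. The contacts join the pancakes into paths, called
\emph{piles}, and cycles, called \emph{rings}. Let $\kappa(G)$ be their total number. A side in no contact
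is \emph{free}. A \emph{stacking} of $G$ is obtained by opening each ring at its first contact, in some
fixed order of contacts, and putting all the piles on one another in any order and with any orientations.

A \emph{run} of \emph{length} $|R|=\ell+1\ge1$ is a sequence of distinct sides
\[
R=(a_0,b_1,a_1,\dots,b_\ell,a_\ell,b_{\ell+1})
\]
in which $a_0$ and $b_{\ell+1}$ are free and $\{b_i,a_i\}\in G$ for $1\le i\le\ell$. \emph{Executing} $R$
replaces these $\ell$ \emph{contacts of $R$} by the $\ell+1$ contacts $\{a_i,b_{i+1}\}$. The run \emph{uses}
the components containing its sides. It is \emph{feasible} if these are piles and can be stacked, with
$a_0$ on top, so that successive flips can hit $b_1,\dots,b_{\ell+1}$. These flips execute the run.

The aim of this section is the following theorem.

\begin{theorem}\label{thm:piles}
Fix $K$ and $T$. Let $G_0$ be obtained by cutting a stack $C$ of $n$ burnt pancakes into $m$ piles.
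For $t=1,\dots,T$, let $G_t$ arise from $G_{t-1}$ by executing a \emph{round} of feasible runs of length
at most $K$ that use pairwise disjoint sets of piles. Suppose that no side belongs to two runs, that
the runs create only contacts of $I_n$, and that $G_T$ lacks $r$ contacts of $I_n$. Then
\[
g(C)\le n+m+O(r)+o(n),
\]
where the last term depends only on $n$, $K$ and $T$.
\end{theorem}

Delete the contacts of a run. A resulting pile whose two free sides both belong to the run is a
\emph{bond}, and the two sides are \emph{bonded}.

\begin{observation}\label{obs:bond}
\begin{enumerate}[(a)]
\item Feasibility depends only on which positions of the run are bonded, and it is preserved when a
bond is cut.
\item Let a run be a concatenation $RR'$, where $R$ and $R'$ are feasible runs once the contact between
them is deleted. If no bond joins $R$ with $R'$, then $RR'$ is feasible.
\end{enumerate}
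\end{observation}
\begin{proof}
Part (a) holds because the flips never split the piles left by deleting the contacts of the run.
For (b), take suitable stacks for $R$ and $R'$. Insert the second one into the first as a substack,
with its top side touching the last side of $R$. The last flip of $R$ brings it, unchanged, to the top.
\end{proof}

Let $\varphi$ be a function on stacks with $|\varphi(A)-\varphi(B)|\le d(A,B)$. An \emph{arrangement} is a set
of piles of $G$ together with their order and orientations. It is \emph{biased} if the mean of $\varphi$
over the stackings that agree with it differs by more than $1$ from the mean over all stackings of $G$.

\begin{lemma}\label{lem:bias}
For each $K$ there is $M$ such that, for all $G$ and $\varphi$, there are no $M$ biased arrangements on
pairwise disjoint sets of at most $K$ piles.
\end{lemma}
\begin{proof}
Let $A$ be a uniformly random stacking. We may replace $\varphi$ by $-\varphi$, so it is enough to bound the
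number $j$ of disjoint arrangements that raise the mean by more than $1$. Let $\chi_i$ be the indicator
of agreeing with the $i$-th of them, and let $p_i:=\E\chi_i(A)\ge p:=1/(2^KK!)$. The variables
$\chi_i(A)$ are independent. So the function $X:=\frac1j\sum_i(\chi_i/p_i-1)$ satisfies
\[
\E[X(A)\varphi(A)]>1,\qquad \E|X(A)|\le(pj)^{-1/2}.
\]

Let $q\le j$. Divide the $\kappa(G)$ positions of piles into $q$ intervals whose lengths differ by at
most one. Let $\gamma$ reorder these intervals and turn them over, uniformly at random. Then $\gamma A$
is uniform and $d(A,\gamma A)\le3q$. Hence
\begin{equation}\label{eq:bias}
1<\E[X(\gamma A)\varphi(\gamma A)]\le\frac{3q}{\sqrt{pj}}+\frac1j\sum_i\E[h_i(A)\varphi(A)],
\end{equation}
where $h_i(A):=\E_\gamma\chi_i(\gamma A)/p_i-1$.

The function $h_i$ has mean zero, satisfies $|h_i|\le1/p$, and depends only on the positions and
orientations of the piles of the $i$-th arrangement. It vanishes unless two of these piles lie in one
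interval, which has probability at most $K^2/q$. Conditioning on these positions and orientations
changes the mean of $\varphi$ by $O(K)$, because we can move the piles there by Observation~\ref{obs:cut}.
Therefore $\E[h_i(A)\varphi(A)]=O(K^3/(pq))$. For a suitable $q=q(K)$ this is less than $1/2$, and
then~\eqref{eq:bias} bounds $j$.
\end{proof}

The next lemma says that preparing the stack for a run costs a constant number of flips on average,
and that this constant does not depend on the length of the run. For a set $S$ of disjoint runs,
$G_S$ denotes the result of executing them in $G$.

\begin{lemma}\label{lem:sched}
For all $K$, $T$ and $\varepsilon>0$ there is $D$ such that the following holds for large $n$. Let $G$ be a
configuration of $n$ pancakes. Let $\R$ be a set of disjoint runs in $G$ of length at most $K$, divided
into $T$ ordered classes. Suppose that each $R\in\R$ is feasible in $G_S$ after its bonds with more than
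$D$ pancakes are cut, whenever $S$ consists of all earlier classes and some other runs of the class
of $R$. Then any stackings $A$ of $G$ and $B$ of $G_\R$ satisfy
\[
d(A,B)\le\sum_{R\in\R}|R|+O\bigl(|\R|+\kappa(G)+\kappa(G_\R)\bigr)+\varepsilon n .
\]
\end{lemma}
\begin{proof}
Slice each pancake, independently with probability $\delta$, into two thinner pancakes whose new sides
are free. Let $A^*,B^*$ be the sliced stacks. Let $G_S^*$ be the sliced $G_S$, without the last contact
$\{a_\ell,b_{\ell+1}\}$ of each run in $S$. Put $\varphi:=d(\cdot,B^*)$ and let $\Phi(S)$ be the mean of $\varphi$
over the stackings of $G_S^*$. If $k$ pancakes are sliced, Observation~\ref{obs:cut} gives
\begin{equation}\label{eq:ends}
d(A,B)\le d(A^*,B^*)\le\Phi(\emptyset)-\Phi(\R)+O\bigl(k+|\R|+\kappa(G)+\kappa(G_\R)\bigr).
\end{equation}

We add the runs to $S$ class by class, each class in a uniformly random order. Consider a step from $S$
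to $S'=S\cup\{R\}$. It changes $O(K)$ contacts. Keeping the other components in the same order and
orientations, we see that $\Phi(S)-\Phi(S')=O(K)$.

Call the step \emph{clean} if, after deleting the contacts of $R$ from $G_S^*$, every pile ending in a side
of $R$ has at most $D$ pancakes. This fails with probability at most $2K(1-\delta)^D$. In a clean step
$R$ is feasible in $G_S^*$, by the hypothesis and Observation~\ref{obs:bond}(a). Fix a stack showing
this. It consists of the pile of $a_0$ followed by an arrangement $\alpha$. The first $\ell$ flips turn it
into the pile of $a_\ell$ followed by an arrangement $\beta$ of piles of $G^*_{S'}$. Both arrangements have
the same number of piles, at most $K$.

Other piles inserted between the piles of this stack do not obstruct the flips. So the flips map the
stackings of $G_S^*$ that have $a_0$ on top and agree with $\alpha$ injectively to the stackings of
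$G^*_{S'}$ that have $a_\ell$ on top and agree with $\beta$. The two sets have the same size, so this is a
bijection. Moving one pile to the top costs $O(1)$ flips. Therefore, if neither $\alpha$ nor $\beta$ is biased,
\[
\Phi(S)-\Phi(S')\le|R|+O(1).
\]

It remains to count the biased steps. Fix the slicing. The piles of $\alpha$ contain at most $2KD$
pancakes, so at most $4KD$ runs have a side in them. By Lemma~\ref{lem:bias}, for a given $S$ at most
$M':=4KDM$ runs $R$ give a clean step with $\alpha$ biased. In the same way, for a given $S'$ at most $M'$
runs give a clean step with $\beta$ biased. In the $j$-th step of a class of $q$ runs, $R$ is uniform among
$q-j+1$ runs given $S$, and among $j$ runs given $S'$. So the expected number of biased steps is
$O(TM'\log n)$.

Summing over all steps and using~\eqref{eq:ends}, we get the required bound with the error
\[
O\bigl(\delta n+K^2(1-\delta)^Dn+KTM'\log n\bigr)
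\]
in place of $\varepsilon n$. We choose $\delta$ small, then $D$ large and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:piles}]
We will join the piles of $G_0$ by new contacts, called \emph{links}, so that both $C$ and $G_T$ can be
reached by a few long runs. Fix a large $J$. Let $D$ be given by Lemma~\ref{lem:sched} for $KJ$, $T$
and $\varepsilon=1/J$, and put $\Lambda:=2D+2KJ$. Since the runs are disjoint, they are all runs in $G_0$.
Each of them decreases the number of piles by one, so their number is between $m-r-1$ and $m-1$.

In each round with at least $\sqrt n$ runs, link the last sides of the runs to their first sides by a
uniformly random bijection. Let $H$ be the multigraph on the sides whose edges are the pancakes,
the contacts of $C$, the contacts of $I_n$ and the links. Its degrees are at most $4$.

Explore the $\Lambda$-neighbourhood of a side in $H$, revealing links only when they are reached. A bounded
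number of links is revealed, and the other end of each is uniform among at least $\sqrt n/2$ sides.
With probability $1-o(1)$ each of these ends is at distance more than $2\Lambda$, in $H$ without links, from
all sides seen before. In that case no cycle of length at most $\Lambda$ through our side contains a link.
So we can fix the bijections in such a way that only $o(n)$ links lie on cycles of length at most
$\Lambda$. We delete these links, and also any link at the top or bottom side of $C$.

The links join the given runs into sequences, which we call \emph{forward chains}. Each of the $m-1$ cut
contacts of $C$ is a run of length one in $G_0$, and the links join these runs into \emph{backward chains}.
A cyclic chain is a cycle in $H$, so it has more than $J$ runs. By deleting $O(n/J)$ further links we
make all chains non-cyclic and composed of at most $J$ runs.

Let $G$ be $G_0$ with the remaining links, of which there are $m-O(r+n/J)-o(n)$. The chains are runs
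in $G$. Their number and the number of piles of $G$ are $O(r+n/J)+o(n)$. Every ring of $G$ contains a
link, so there are at most $2n/\Lambda$ rings. Executing the forward chains gives $G_T$, and executing the
backward chains gives $C$.

We apply Lemma~\ref{lem:sched} twice: to the forward chains with the rounds as classes, and to the
backward chains as a single class. To check its hypothesis, take a bond of a chain with at most $D$
pancakes. Together with a part of the chain it forms a cycle of length at most $\Lambda$ in $H$. Thus it
contains no link, and its ends belong to the same run of the chain. For a forward chain of round $t$,
it is then a bond of this run in $G_{t-1}$, since the other runs of the round use other piles. For a
backward chain it would close a ring in $C$, so it does not exist. In both cases
Observation~\ref{obs:bond} shows that the chain is feasible once the long bonds are cut.

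The forward chains have total length less than $n$, and the backward chains less than $m$. Let $A$ and $B$
be stackings of $G$ and $G_T$. Then $d(B,I_n)\le3(r+1)$ and
\[
g(C)\le d(C,A)+d(A,B)+d(B,I_n)\le n+m+O(r+n/J)+o(n).
\]
The theorem follows because $J$ was arbitrary.
\end{proof}

\section{Upper bound}\label{sec:ub}

\begin{theorem}\label{thm:ub}
Every stack of $n$ unburnt pancakes can be sorted with the number of flips at most
\[
\frac{10}{7}n+o(n).
\]
\end{theorem}

We first need a criterion for feasibility. A run is \emph{simple} if each of its bonds ends in $a_0$
or $b_{\ell+1}$. The \emph{reach} of an end of the run is its distance, along the sequence of sides, from the
side bonded to it. It is $\infty$ if there is no such side. Let $s$ and $t$ be the reaches of $a_0$
and $b_{\ell+1}$.

\begin{lemma}\label{lem:simple}
A simple run with $\ell\ge1$, or its reverse, is feasible unless one of the following exceptions occurs:
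\begin{enumerate}[(i)]
\item $s=1$, or $t=1$, or $s=t=2\ell$;
\item $s=t\in\{2,4\}$;
\item $\ell=2$ and $\{s,t\}=\{3,4\}$;
\item $\ell=3$, and $s=t=5$ or $\{s,t\}=\{4,6\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
As (ii) and (iii) do not occur, we can choose the direction so that
\[
s\ne4,\qquad t\ne2,\qquad (s,t)\ne(2\ell-1,2\ell).
\]
Call the $i$-th flip \emph{fresh} if the pile of $b_i$ contains no earlier side of the run. If $s\le2\ell$,
let $h:=\lceil s/2\rceil$. All flips are fresh except the $h$-th and, if $t$ is finite, the last one.

We build the stack as we go. The pile needed for a fresh flip may be inserted between any two
current piles or at the bottom, since earlier flips never put the spatula there. We insert it with
$b_i$ facing up, so fresh flips are always possible. We use two positions. A \emph{high} insertion,
just below the top pile, leaves the other piles in place during the flip. A \emph{low} insertion,
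at the bottom, turns all of them over as a whole.

If $h=1$, then $s=2$ and $b_1$ faces up. Next, let flip $i$ be non-fresh and flip $i-1$ fresh. Consider
the position of $b_i$ before flip $i-1$. It is not in the pile of $b_{i-1}$, since $t>2$. If it is in the
top pile, then either $i=\ell+1$ and it is the lowest side of this pile, or $i=h=2$ and $s=3$. In both
cases it faces down, and flip $i-1$ turns it up. If it is in another pile, a high or a low insertion
makes it face up.

The only case left is that $h=\ell$ and $t$ is finite. Then $b_{\ell+1}$ is bonded to $a_{k-1}$ or $b_k$ for
some $k\le\ell$. Here $k\ge2$, because $a_0$ has another bond and $t=2\ell$ has been excluded. Let $P_i$ be
the pile containing the contact created by flip $i$. After flip $1$, the side $b_\ell$ lies in $P_1$ and
faces up exactly if $s$ is odd. After flip $k$, the side $b_{\ell+1}$ lies in $P_k$ and faces up exactly if
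$t$ is odd. If $k=\ell$, then $t=3$ and we are done.

Let $k<\ell$. The last two flips are possible if, just before them, $b_\ell$ faces up and $b_{\ell+1}$ faces
towards $P_1$. The second condition is achieved by making the $k$-th insertion low for odd $t$ and high
for even $t$; later insertions preserve it. If $\ell\ge4$, another of the fresh flips $2,\dots,\ell-1$
sets the orientation of $P_1$. If $\ell=3$, then $(s,t)$ is $(6,5)$ or $(5,4)$ by (iv), and in both cases
$b_3$ already faces up.
\end{proof}

A \emph{block} is a substack of $I_n$, not necessarily maximal. The end sides of a block $x$ are $x^-$
and $x^+$, the second of which is the burnt one. Suppose that the pancakes are partitioned into blocks,
and let $\sigma x$ denote the block that follows $x$ in $I_n$. We consider configurations in which the last
block is a pile on its own and every other pile is of one of two kinds.
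\begin{itemize}
\item A \emph{pair} consists of two blocks $a,b$ and the contact $\{a^+,b^+\}$.
\item A \emph{triple} consists of a one-pancake block $c$, the \emph{centre}, and two blocks $x,x'$, the
\emph{wings}. The sides $x^+$ and $x'^+$ touch the two sides of $c$. The first block is never a centre.
\end{itemize}
Draw an arc to each triple with centre $c$ from the pile containing $\sigma^{-1}c$. The configuration is
\emph{$K$-regular} if these arcs form a forest whose trees have at most $K$ piles. Apart from the last
block, the roots of the forest are the pairs.

The orientation of a centre will be left undecided until a run contains one of its sides. This is
where we use that the pancakes are unburnt. The decision does not affect the bonds of earlier runs.

\begin{lemma}\label{lem:step}
Let $\{a,b\}$ be a pair in a $K$-regular configuration. There are one or two successive feasible runs of
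length at most $K+1$ that create only contacts of $I_n$ and lead to a $K$-regular configuration. They use
piles of the tree of $\{a,b\}$, and other piles only through at most two sides $(\sigma x)^-$ with $x$ a block
of this tree.
\end{lemma}
\begin{proof}
An \emph{arm} from a block $x_0$ is a sequence $x_0,c_1,x_1,\dots,c_k,x_k$ with $k\ge0$, in which $c_i=\sigma x_{i-1}$
is a centre, $x_i$ is one of its wings, and $\sigma x_k$ is not a centre. Let $x_i'$ be the other wing of
$c_i$. We orient $c_i$ so that $c_i^-$ touches $x_i^+$, and associate with the arm the sides
\[
x_0^+,\ c_1^-,\ x_1^+,\ \dots,\ c_k^-,\ x_k^+,\ (\sigma x_k)^-.
\]
An arm from $a$, written backwards, followed by an arm from $b$ gives a run. Its triples are distinct
descendants of $\{a,b\}$, so the run is simple and $\ell\le K$. Executing it merges $a$, $b$ and the chosen
wings with the blocks that follow them, and turns the visited triples into pairs. The remaining
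triples keep their incoming arcs, so the result is $K$-regular.

Let the two arms choose the wings $x_1,\dots,x_k$ and $z_1,\dots,z_{k'}$. The \emph{list} of the run is
\[
(x_k,x_k',\dots,x_1,x_1',\,a,\,b,\,z_1',z_1,\dots,z'_{k'},z_{k'}).
\]
It has $2\ell$ entries. If $y$ is its first entry, then $s$ is the position of $\sigma y$ in the list, or
$\infty$ if it is absent. The same holds for $t$ with the list reversed. Since $\sigma$ has no cycles,
exception~(i) of Lemma~\ref{lem:simple} never occurs.

We are done unless every choice of the arms gives one of the exceptions (ii)--(iv), so assume that it
does. Take a run with $\ell$ as large as possible. Then $\ell\ge2$, and by symmetry $k\ge k'$ and $k\ge1$. By
maximality, exchanging $x_k$ and $x_k'$ gives the list of another run. If $t\le2\ell-2$, both runs have the
same $t$. They cannot both have $s=2$, as $\sigma$ has no cycles, nor both $s=4$, as $\sigma$ is injective.
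Hence $t\ne2$ and $\ell\le3$. Three cases remain.

\begin{enumerate}[I.]
\item The list is $(x,x',y,y',a,b)$. Then $t\in\{4,5,6\}$, so $\sigma b\in\{y,x,x'\}$. If $\sigma y'$ were a centre,
the same argument would show that $\sigma b$ is $y'$ or a wing of $\sigma y'$, which is false. So
$(y',y,a,b)$ is a list too. It is exceptional only if $\sigma b=y$ and $\sigma y'=b$. But then both longer runs
have $t=4$ and $s\in\{4,6\}$, so $\{\sigma x,\sigma x'\}=\{y',b\}$. This contradicts $\sigma y'=b$.

\item The list is $(x,x',a,b)$. Name the wings so that $\sigma b=x$. The two runs then give $\sigma x=a$ and
$\sigma x'=b$. So the blocks
\[
x',\ b,\ x,\ a,\ \sigma a
\]
are consecutive in $I_n$.

\item The list is $(x,x',a,b,z',z)$. For each of the four ways of naming the wings, $(\sigma x,\sigma z)$ is one
of $(b,a)$, $(z',x')$, $(b,x)$, $(z,a)$. At most one wing is followed by $b$, so we can fix the names so that
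$\sigma x'=z$. The runs choosing the wings $(x',z)$, $(x',z')$ and $(x,z')$ give in turn $\sigma z=a$,
$\sigma z'=x$ and $\sigma x=b$. So each of the sequences
\[
z',\ x,\ b,\ \sigma b\qquad\text{and}\qquad x',\ z,\ a,\ \sigma a
\]
is consecutive in $I_n$. By symmetry we may assume that the first precedes the second.
\end{enumerate}

In cases II and III we use two runs. The centre $c:=\sigma a$ has the wings $x,x'$ and is the last of the
displayed blocks in $I_n$. Orient it so that $c^+$ touches $x^+$. The first run is formed by the trivial arm
from $x$ and any arm from $c$. The triples on the latter arm contain no displayed block, and the run is
simple. Its end $(\sigma x)^-$ lies in the pair $\{a,b\}$, which contains no other side of the run, so its
reach is $\infty$. The other end could have reach $1$ only if $\sigma c=x'$, which is false. Thus
Lemma~\ref{lem:simple} applies.

The second run is
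\[
(b^-,x'^+,c^-,a^+,b^+,x^-)\qquad\text{or}\qquad(z^-,x'^+,c^-,a^+,b^+,(\sigma b)^-,z'^+,x^-)
\]
in case II or III, respectively. Beyond $c^+$, the pile of $c$ now continues through blocks that are not
displayed, so $c^-$ has no bond and the run is simple. Since $x$ has been merged with $\sigma x$, we have
$(s,t)=(4,2)$ in case II and $(s,t)=(5,3)$ in case III. Neither is an exception.

Together, the two runs merge $a$, $b$, the three blocks of the triple of $c$ and the other chosen wings
with the blocks that follow them. They turn the other visited triples into pairs, so the result is
again $K$-regular.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $n\ge K$. We can insert $O(n/K)$ new pancakes, larger than the old ones, into any stack of $n$ unburnt
pancakes, and then orient and cut it so as to obtain a $K$-regular configuration with at most
$3n/7+O(n/K)$ piles.
\end{lemma}
\begin{proof}
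Any piece of two neighbouring pancakes can be oriented to form a pair. So can a piece $(x,c,x')$ with
$c-1\in\{x,x'\}$, by making $c-1$ and $c$ one block. Any other piece $(x,c,x')$ is regarded as a triple,
with an arc coming from the piece that contains $c-1$.

We cut the stack from the top down, while at least three pancakes remain. We accept the next three
pancakes as a piece unless this closes a directed cycle with the earlier pieces. If it does, we
\emph{reject} them and cut off only two pancakes.

Let $p$ and $q$ be the numbers of rejections and acceptances. Each rejected piece contains the pancake
$c-1$ for the centre $c$ of some accepted piece. Each pancake lies in at most two rejected pieces.
Hence $p\le2q$. Together with $2p+3q\le n$ this gives
\[
7(p+q)=3(2p+3q)+(p-2q)\le3n.
\]

The arcs between the pieces form a forest. As long as possible, remove a deepest piece whose subtree
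has at least $K$ pieces. This removes at most $n/K$ pieces and leaves trees with fewer than $K$ pieces.
Remove also the piece containing pancake $1$. Next to each removed or uncut pancake $v$ insert a new
pancake, and let the two form a pair. This pair has at most one outgoing arc, to the triple with
centre $v+1$, so all trees have at most $K$ piles. Finally add one more pancake, the largest of all,
as the last block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix $K$ and start with the configuration from Lemma~\ref{lem:cut}. Suppose that there are $q$ pairs and
triples. Then there are at least $q/K$ trees, and Lemma~\ref{lem:step} gives an operation for each of
them. An operation uses at most $K+2$ piles. A pile is used by at most three operations: that of its
own tree, and one for each of its free sides. So we can select at least $q/(3K(K+2))$ operations on
pairwise disjoint sets of piles. We perform them in two rounds. The configuration stays $K$-regular
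and each operation decreases the number of piles.

After a number of rounds depending only on $K$, at most $n/K$ pairs and triples remain. Then only
$O(n/K)$ contacts of the sorted stack are missing. No side belongs to two runs, because all sides of a
run end up inside blocks. We orient the remaining centres arbitrarily and apply
Theorem~\ref{thm:piles}. The enlarged stack, and therefore also the original one, can be sorted in
\[
n+\frac37n+O(n/K)+o(n)
\]
flips. The theorem follows because $K$ was arbitrary.
\end{proof}

Together with the bound $g(n)\ge3n/2$ from~\cite{CohenBlum}, this separates the two versions.

\begin{corollary}
$g(n)-f(n)\ge n/14-o(n)$.
\end{corollary}

\section{Conclusions}
The interval known to contain the limit points of $f(n)/n$ is now $[13/12,\,10/7]$. We have not
determined the limit, nor shown that it exists. The proof of Theorem~\ref{thm:piles} averages the unknown
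distance to the target, so it does not by itself give a polynomial-time algorithm.

Pieces of two pancakes are needed in Lemma~\ref{lem:cut} only to avoid directed cycles. If a stack can be
cut into pieces of three pancakes with $o(n)$ directed cycles, the same proof sorts it in $(4/3+o(1))n$
flips. We expect that the cycles can be dealt with at no extra cost.

\begin{conjecture}
The highest number of flips in the unburnt version satisfies
\[
f(n)\le\frac43n+o(n).
\]
\end{conjecture}

\end{document}
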